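\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\LN}{\mathcal L_N}
\newcommand{\Linc}{\mathcal L^{\mathrm{inc}}}
\newcommand{\Lrw}{\mathcal L^{\mathrm{rw}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\EN}{\mathcal E_N}
\newcommand{\FN}{\mathcal F_N}
\newcommand{\bmu}{\overline\mu_N}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Universality of Non-Reversible Inclusion Processes]{Fragmentation and Universality of Condensates in Non-Reversible Inclusion Processes}
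\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inclusion process on a finite set for a general irreducible random walk, where no formula for the invariant measure is available. In the classical picture, all particles gather at one site and this condensate moves as a finite Markov chain. We show that the general model is instead \emph{universal}. It can sustain any number of condensates, whose masses follow an explicit differential equation, and the vector fields that arise are dense among all smooth vector fields on the simplex that preserve its faces. The invariant measure can be confined to any prescribed trapping region, and with three or more condensates the limiting stationary laws are dense among \emph{all probability measures on the simplex}. Moreover, deciding from the jump rates whether the particles gather at one site is \emph{coNP-hard}. These results hold even if the diffusion parameter decays at an arbitrary subexponential speed. For arbitrary graphs, we also prove condensation on independent sets and identify the motion of several condensates on two time scales.
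\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In many particle systems with attractive interactions, a macroscopic part of the mass gathers at a single site, and the resulting condensate moves much more slowly than individual particles do. This article concerns the \emph{inclusion process}. It consists of $N$ particles on a finite set $S$, with jumps from $x$ to $y$ at rate $\eta_x(d_N+\eta_y)r(x,y)$. Here $\eta_x$ is the number of particles at $x$, the kernel $r$ is that of an irreducible random walk, and $d_N$ is a small parameter.

\subsection{Condensation of inclusion processes}

Two questions organize the subject.
\begin{itemize}
\item Where does the invariant measure concentrate as $N\to\infty$?
\item How does the condensed mass move, and on which time scales?
\end{itemize}

\subsubsection*{Earlier work}
If the walk is reversible or has uniform invariant measure, the inclusion process has an invariant measure of product form, and it condenses on a single site \cite{GRV11,BDG}. The dynamics were described in \cite{GRV13} for symmetric walks, and the full hierarchy of time scales for reversible walks was obtained in \cite{BDG,K21,K23}. For symmetric walks on a growing torus, see the recent paper \cite{KL}.

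The closest work to ours is that of Kim and Seo \cite{KS}, who went beyond product measures. They proved single-site condensation when all rates $r(x,y)$ are positive and $d_N$ is small enough. For a large class of other walks, they identified the motion of the condensate \emph{assuming} that single-site condensation occurs. They left open whether it occurs for a general walk, and how the limit of the invariant measure is to be determined.

\subsubsection*{Contributions}
In all these works, the stationary system has one condensate. We show that on a finite set the range of possible behaviors is as wide as that of smooth dynamical systems.

\textbf{\textit{Our main result is a universality theorem}} (Theorem \ref{tuniv}). By choosing the walk, one can make the masses of $k$ coexisting condensates follow any smooth flow on the simplex, up to an arbitrarily small error in the vector field. One can also force the invariant measure into any given trapping region, and for $k\ge3$ one can bring its limit arbitrarily close to any given probability measure. As a companion, \textbf{\textit{we prove that deciding whether single-site condensation occurs is coNP-hard}} (Theorem \ref{thard}). Thus the condensation question of \cite{KS} has a negative answer, and unless $\mathrm P=\mathrm{NP}$ there is no efficient criterion for the walks that do condense.

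\textbf{\textit{We also describe what replaces the single condensate}} (Theorems \ref{tind}--\ref{tsel}). On every graph, the particles settle on mutually non-adjacent sites. On the time scale $1/(Nd_N)$, the condensates jump, merge and exchange mass according to an explicit Markov process. In the strictly stable states of that process, the masses follow an explicit differential equation on the time scale $1/d_N$. Under a condition on the antisymmetric part of $r$, this equation also governs the invariant measure. For example, on a ring of even length $L\ge4$ with generic positive drifts, the stationary system has $L/2$ motionless condensates.

\subsubsection*{Main difficulty: the unknown invariant measure}
A scaling limit on bounded time intervals says little about the invariant measure. Here every face of the simplex is invariant for the limiting flow, and every single-site state is a fixed point, at which the particle system may wait longer than any power of $N$. We therefore study the exponential decay rate $I$ of the invariant measure, without computing it. We prove that $I$ is continuous up to the boundary and satisfies a minimum principle. Together, these facts carry estimates from the interior of the simplex to its faces.

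\subsection{Bose selection and related ideas}

For $d_N=1$, the inclusion process describes an ideal Bose gas driven out of equilibrium. Vorberg et al.\ \cite{V13,V15} found, by mean-field theory and simulation, that several states may then be macroscopically occupied. Rate matrices with vanishing entries are considered in \cite[Section IV.I]{V15}, and the occupation numbers $\rho_w$ in \eqref{eV} below appear in that theory. Knebel et al.\ \cite{KWKF} related the selected states to the optimal strategies of a zero-sum game, using relative entropy as a Lyapunov function for the deterministic equation. Our Theorems \ref{tode}, \ref{tsel} and \ref{tuniv} concern the particle system itself, and they include the case $d_N=1$.

We borrow several other ideas. The test function in Lemma \ref{lrelax} comes from \cite[Lemma 7.10]{KS}, and the monomials in Section \ref{ssel} are, up to constant factors, the exponentials of minus the relative entropies of \cite{KWKF}. Our correctors are perturbed test functions, as in classical averaging theory. Section \ref{sexp} is in the spirit of Freidlin and Wentzell \cite{FW}. The prototype for Theorem \ref{tuniv} is Smale's embedding of arbitrary dynamics into competitive systems \cite{Sm}, where the interaction functions may be chosen freely. The use of copositivity to show that a stability question is hard goes back to \cite{MK}; see also \cite{EL}.

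\section{Condensation of Inclusion Processes}

\subsection{Inclusion processes}

Let $S$ be a finite set with $\kappa=|S|\ge2$. Let $r(\cdot,\cdot)$ be the jump rates of an irreducible Markov chain on $S$, with $r(x,x)=0$. Throughout, $0<d_N\le1$.

\begin{defn}[Inclusion process]
Let $\HN=\{\eta\in\mathbb Z_{\ge0}^S:\sum_x\eta_x=N\}$, and let $\sigma^{x,y}\eta$ be obtained from $\eta$ by moving a particle from $x$ to $y$. The inclusion process $\eta_N(\cdot)$ is the Markov chain on $\HN$ with generator
\[
(\LN F)(\eta)=\sum_{x,y\in S}\eta_x(d_N+\eta_y)r(x,y)\{F(\sigma^{x,y}\eta)-F(\eta)\}.
\]
Its unique invariant probability measure is denoted by $\mu_N$.
\end{defn}

We write $\LN=\Linc+d_N\Lrw$, where $\Linc$ has rates $\eta_x\eta_yr(x,y)$ and $\Lrw$ has rates $\eta_xr(x,y)$.

\begin{notation}
\leavevmode
\begin{itemize}
\item Sites $x,y$ are \emph{adjacent} if $r(x,y)+r(y,x)>0$. A set $J\subseteq S$ is \emph{independent} if no two of its sites are adjacent. In that case, $\partial J$ is the set of sites adjacent to a site of $J$.
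\item $\Delta$ is the simplex of probability vectors on $S$, with vertices $e_x$, and $\Delta_J=\{v\in\Delta:\supp v\subseteq J\}$. Functions on $\Delta$ are regarded as functions on $\HN$ through $v=\eta/N$. We write $v_N(t)=\eta_N(t)/N$, and $\bmu$ is the law of $v$ under $\mu_N$.
\item $\lambda(x)=\sum_yr(x,y)$, and $\lambda_N(\eta)$ is the total jump rate of $\eta_N(\cdot)$ at $\eta$.
\item The \emph{drift} is $a(x,y)=r(x,y)-r(y,x)$. For $v\in\mathbb R^S$,
\[
b_y(v)=\sum_xv_xr(x,y),\qquad g_y(v)=\sum_xv_xa(x,y).
\]
\item $\mu_N[F]$ is the mean of $F$ under $\mu_N$. The letters $c,C$ denote positive constants that do not depend on $N$ or on the configuration.
\end{itemize}
\end{notation}

The functions $g_y$ and $b_y$ are the growth rate and the immigration rate at $y$, in view of the identity
\begin{equation}\label{edrift}
\LN\eta_y=N\eta_y\,g_y(v)+Nd_N\,b_y(v)-d_N\lambda(y)\eta_y .
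\end{equation}

\subsection{Known results on condensation}

\begin{defn}[Condensation]
Let $\xi_N^x=Ne_x$ and $\EN=\{\xi_N^x:x\in S\}$. We say that \emph{single-site condensation} occurs if $\mu_N(\EN)\to1$.
\end{defn}

This is called condensation in \cite{KS}. It holds in the two product cases when $d_N\log N\to0$. For comparison, we recall three results of \cite{KS}; none is used in our proofs.
\begin{enumerate}
\item Single-site condensation occurs if $r(x,y)>0$ for all $x\ne y$ and $d_NN^{\kappa+2}(\log N)^{\kappa-3}\to0$ \cite[Theorem 3.15]{KS}.
\item For such rates and $d_N=o(N^{-2}\log^2N)$, some occupation number falls to order $\log N$ in mean time $O(N)$ \cite[Theorem 3.18]{KS}. The nucleation time is conjectured there to be $O(\log N)$.
\item Suppose that $d_N\log N\to0$, that single-site condensation occurs, and that the chain with rates $a(x,y)^+$ has one recurrent class. Then the condensate follows this chain on the time scale $1/(Nd_N)$ \cite[Theorem 3.10]{KS}.
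\end{enumerate}

\section{Main Results}

\subsection{Main result 1: formation and motion of several condensates}

Let $\FN\supseteq\EN$ be the set of configurations whose support is independent, and let $\tau_{\FN}$ be its hitting time.

\begin{thm}[Condensation on independent sets]\label{tind}
For every irreducible $r$ and all $N\ge2$,
\[
\mu_N(\HN\setminus\FN)\le CNd_N\log N .
\]
If $Nd_N\log N\to0$, then $\max_\eta\mathbb E_\eta[\tau_{\FN}]\le C\log N$ for large $N$.
\end{thm}

We next describe the motion inside $\FN$. Assume for the moment that $a(x,y)\ne0$ for all adjacent $x,y$. Let $u\in\Delta$ have independent support, let $w$ be adjacent to this support, and put
\begin{equation}\label{em}
m(s)=\sum_xu_x\big(1-e^{-a(x,w)s}\big),\qquad s\ge0 .
\end{equation}
This function is strictly concave, with $m(0)=0$ and $m'(0)=g_w(u)$. When $g_w(u)>0$, define $\Theta_wu\in\Delta$ as follows.
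\begin{itemize}
\item If $a(x,w)<0$ for some $x\in\supp u$, then $m$ has a unique positive zero $s^*$. Set $(\Theta_wu)_x=u_xe^{-a(x,w)s^*}$ for all $x$.
\item Otherwise set $s^*=\infty$, and obtain $\Theta_wu$ from $u$ by moving all the mass adjacent to $w$ onto $w$.
\end{itemize}
In both cases $\Theta_wu$ has independent support. Let $\mathbf u(\cdot)$ be the Markov process that jumps from $u$ to $\Theta_wu$ at rate $g_w(u)^+$, for each $w$.

\begin{thm}[First time scale]\label{tjump}
Suppose that $a(x,y)\ne0$ for all adjacent $x,y$, and that $Nd_N\log N\to0$. Let $u\in\Delta$ have independent support, and let $v_N(0)\to u$ with $\supp v_N(0)=\supp u$. Then the finite-dimensional distributions of $v_N(\cdot/(Nd_N))$ converge to those of $\mathbf u(\cdot)$ started at $u$.
\end{thm}

For one condensate, $\mathbf u$ is the chain with rates $a(x,y)^+$. On a homogeneous asymmetric ring, $\Theta_w$ interchanges the masses of two colliding condensates, as found heuristically in \cite{CCG}. We have not tried to optimize the condition on $d_N$ in Theorems \ref{tind} and \ref{tjump}.

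Now let $r$ be arbitrary. For an independent set $J$, define
\[
D_J=\{u\in\Delta_J:g_w(u)<0\text{ for all }w\in\partial J\}.
\]
On $D_J$, consider the vector field
\begin{equation}\label{eV}
V_x(u)=u_x\sum_{w\in\partial J}\big\{a(w,x)\rho_w(u)-r(x,w)\big\},\quad x\in J,\qquad \rho_w=-\frac{b_w}{g_w}.
\end{equation}
The contributions of each $w$ sum to zero over $x$, so $V$ is tangent to $\Delta_J$.

\begin{thm}[Second time scale]\label{tode}
The flow $\Phi_t$ of $V$ is defined on $D_J$ for all $t\ge0$. Let $v_N(0)\to u\in D_J$. Suppose either that $J\cup\partial J=S$, or that $d_N\to0$ and $\supp v_N(0)\subseteq J\cup\partial J$. Then, for every $t_0>0$,
\[
\sup_{0\le t\le t_0}|v_N(t/d_N)-\Phi_tu|\longrightarrow0\quad\text{in probability}.
\]
\end{thm}

\subsection{Main result 2: the invariant measure}

Call $u\in\Delta$ an \emph{equilibrium} if $g_y(u)\le0$ for all $y\in S$. These are the optimal strategies of a symmetric zero-sum game, so they form a non-empty compact set $P$. We use two conditions.

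\medskip\noindent\textbf{(SUB)} The sequence $d_N$ is subexponential: $\log d_N=o(N)$.

\medskip\noindent\textbf{(IE)} There is an independent set $J$ with the following property. For every $u\in P$, some $p\in\Delta_J$ satisfies $\supp p\subseteq\supp u$ and $g_w(p)<0$ for all $w\notin J$.

\medskip
If $J$ is independent and even one $p\in\Delta_J$ has $g_w(p)<0$ for all $w\notin J$, then $\partial J=S\setminus J$ and $P\subseteq\Delta_J$. Indeed, for $u\in P$, antisymmetry gives
\begin{equation}\label{eanti}
0\ge\sum_xp_xg_x(u)=\sum_{w\notin J}u_w|g_w(p)| .
\end{equation}

\begin{thm}[Selection]\label{tsel}
Assume \textup{\textbf{(SUB)}} and \textup{\textbf{(IE)}}. Then $\mu_N[\sum_{w\notin J}\eta_w]\le Cd_N$ for large $N$, and every weak limit point of $\bmu$ is a $\Phi$-invariant probability measure on $D_J$.
\end{thm}

Condition \textbf{(IE)} holds for Lebesgue-almost every choice of rates on a complete bipartite graph (Lemma \ref{lbip}). It also holds in the following example.

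\begin{cor}[Even rings]\label{cring}
Let $r$ be a nearest-neighbor walk on $\mathbb Z/L\mathbb Z$, with $L\ge4$ even and $a_x:=a(x,x+1)>0$ for all $x$. Suppose that $\prod_{x\text{ even}}a_x<\prod_{x\text{ odd}}a_x$. Under \textup{\textbf{(SUB)}}, $\bmu$ converges to the point mass at a vector $u^*$ whose support is the set of even sites. There $u^*_x$ is proportional to $1/y_x$, where $y$ is the unique solution of
\begin{equation}\label{ering}
a_{x+1}y_x-a_xy_{x+2}=c_x:=a_{x+1}r(x,x+1)+a_xr(x+2,x+1),\qquad x\text{ even}.
\end{equation}
\end{cor}

By a shift, this covers every case in which the two products differ. For instance, let $d_N=N^{-3}$ and let the walk be totally asymmetric with rates alternating between $1$ and $1+\eps$. For $\eps=0$, one condensate travels around the ring. For every $\eps>0$, there are $L/2$ motionless condensates of equal mass.

\subsection{Main result 3: universality and hardness}

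\begin{defn}
A \emph{sink network} with set of sinks $J$ is a walk on a disjoint union $S=J\cup W$ such that
\[
r(w,i)>r(i,w)>0\qquad\text{for all }i\in J,\ w\in W,
\]
and all other rates vanish. A \emph{replicator field} on $\Delta_J$ is a vector field $X_i(u)=u_if_i(u)$, where the $f_i$ are smooth on $\Delta_J$ and $\sum_iu_if_i(u)=0$.
\end{defn}

Replicator fields are exactly the smooth vector fields on $\Delta_J$ tangent to all its faces. In a sink network $D_J=P=\Delta_J$, and \textbf{(IE)} holds with $p=u$. Hence Theorems \ref{tode} and \ref{tsel} apply, and $V$ is a replicator field. Each sink is absorbing for the rates $a(x,y)^+$, so these networks belong to the case of several recurrent classes left open in \cite[Remark 3.14]{KS}.

\begin{thm}[Universality]\label{tuniv}
Let $J=\{1,\dots,k\}$ with $k\ge2$. Fix an integer $q\ge1$ and $\eps>0$.
\begin{enumerate}
\item For every replicator field $X$ on $\Delta_J$, there is a sink network with sinks $J$ such that $\|V-X\|_{C^q(\Delta_J)}\le\eps$.
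\item Let $T$ be a non-empty compact domain with smooth boundary in the relative interior of $\Delta_J$. Let $X$ be a smooth vector field near $T$ that points strictly into $T$ along $\partial T$. There is a sink network with sinks $J$ such that $\|V-X\|_{C^q(T)}\le\eps$ and, under \textup{\textbf{(SUB)}}, every limit point of $\bmu$ is a $\Phi$-invariant measure carried by $T$.
\item Let $k\ge3$, and let $\nu$ be any probability measure on $\Delta_J$. There is a sink network with sinks $J$ such that, under \textup{\textbf{(SUB)}}, $\bmu$ converges to a measure within Prokhorov distance $\eps$ of $\nu$.
\end{enumerate}
The networks do not depend on the sequence $(d_N)$.
\end{thm}

\begin{rem}
\leavevmode
\begin{enumerate}
\item In our proof of (3), the limit is carried by a periodic orbit, so the masses oscillate in the stationary state. In (2), one may take a field with a hyperbolic strange attractor, which persists for $V$ by structural stability.
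\item The proofs use only that $V$ is close to a given field. The conclusions therefore persist under small changes of the positive rates.
\item In a reversible sink network whose sinks have equal weight, $V\equiv0$. This is why the flow does not appear in \cite{BDG,K21}.
\end{enumerate}
\end{rem}

\begin{thm}[Hardness]\label{thard}
Given a graph $H$ on $\ell$ vertices and an integer $2\le k\le\ell$, one can construct in polynomial time a sink network with integer rates and a sink $0$ such that the following holds whenever \textup{\textbf{(SUB)}} holds and $d_N\log N\to0$.
\begin{enumerate}
\item If $H$ has no independent set of size $k$, then $\mu_N(\xi_N^0)\to1$.
\item If $H$ has an independent set of size $k$, then $\mu_N(\EN)\le e^{-cN}$ for large $N$.
\end{enumerate}
Consequently, for any fixed sequence $(d_N)$ of this kind, deciding whether single-site condensation occurs is coNP-hard.
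\end{thm}

Theorems \ref{tind}--\ref{tode} are proved in Section \ref{smove}. Section \ref{sexp} contains the general estimates on $\mu_N$. They are applied in Sections \ref{ssel}, \ref{suniv} and \ref{shard} to prove Theorems \ref{tsel}, \ref{tuniv} and \ref{thard}, respectively.

\section{Movements of Condensates on General Graphs}\label{smove}

\subsection{Proof of Theorem \ref{tind}}

The absorbing states of the chain generated by $\Linc$ are the elements of $\FN$. Let $T_N(\eta)$ be the mean absorption time of this chain.

\begin{lem}\label{lrelax}
We have $\max_\eta T_N(\eta)\le C\log N$.
\end{lem}

\begin{proof}
Under $\Linc$ an empty site stays empty. It therefore suffices to bound the mean time until the support shrinks. Let $R$ be a connected component of the support with $|R|\ge2$. By Lemma \ref{lalt}(1), there is a probability vector $p$ on $R$ with $g_y(p)\ge0$ and $p_y+g_y(p)>0$ for all $y\in R$. Put
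\[
F(\eta)=\sum_{x\in R}p_x\sum_{j=1}^{\eta_x}\frac1j\in[0,1+\log N].
\]
As long as the support is unchanged,
\[
\Linc F=-\sum_{y\in R}\eta_yg_y(p)-\sum_{x,y\in R}p_xr(y,x)\frac{\eta_y}{\eta_x+1}.
\]
If some $g_y(p)$ with $y\in R$ is positive, the first sum is at least $c$. Otherwise $p>0$ on $R$, and $\sum_yp_yr(y,x)=\sum_yp_yr(x,y)$ for each $x\in R$. Both sides are positive, since $x$ has a neighbor in $R$. Choose $x\in R$ with $\eta_x$ minimal, and $y\in R$ with $r(y,x)>0$. Then $\eta_y/(\eta_x+1)\ge1/2$, so the second sum is at least $c$. Thus $\Linc F\le-c$ in both cases, and optional stopping gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tind}]
We have $\Linc T_N=-\mathbf 1_{\HN\setminus\FN}$ and $|\Lrw T_N|\le CN\log N$. The first claim follows from $\mu_N[\LN T_N]=0$. If $Nd_N\log N\to0$, then $\LN T_N\le-1/2$ outside $\FN$ for large $N$, whence $\mathbb E_\eta[\tau_{\FN}]\le2T_N(\eta)$.
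\end{proof}

\subsection{Proof of Theorem \ref{tjump}}

\begin{lem}\label{lseed}
Let $r$, $u$ and $v_N(0)$ be as in Theorem \ref{tjump}, and let $b_w(u)>0$. Move one particle to $w$ from an adjacent site, and run the chain $\Linc$ until it is absorbed at $\zeta_N$. Then $(\zeta_N/N,\supp\zeta_N)$ converges in law to $(u',\supp u')$, where $u'=\Theta_wu$ with probability $g_w(u)^+/b_w(u)$, and $u'=u$ otherwise.
\end{lem}

\begin{proof}
Jumps occur only between $w$ and its occupied neighbors, and all rates contain the factor $\eta_w$. Remove this factor by a time change. The occupation numbers $Z_x(s)$ of these neighbors become independent linear birth and death processes, with individual birth rate $r(w,x)$ and death rate $r(x,w)$. They are stopped at the first time $\sigma\le\infty$ at which
\[
M(s)=1+\sum_x\{Z_x(0)-Z_x(s)\},
\]
the number of particles at $w$, vanishes. For the unstopped processes, $Z_x(s)e^{a(x,w)s}$ is a martingale with variance $O(N)$ on bounded intervals. By Doob's inequality,
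\begin{equation}\label{elln}
Z_x(s)/N\to u_xe^{-a(x,w)s},\qquad M(s)/N\to m(s),
\end{equation}
locally uniformly in probability, with $m$ as in \eqref{em}.

Write $g=g_w(u)$ and $b=b_w(u)$. If $g\le0$, then $m<0$ on $(0,\infty)$. Hence $\sigma\to0$ in probability, and the claim follows.

Let $g>0$. With high probability, on a short interval $[0,\delta]$ the walk $M$ makes a diverging number of steps, and the ratio of its downward and upward rates is $1-g/b+O(\delta)$. Comparison with biased random walks gives $\mathbb P[\sigma>\delta]=g/b+O(\delta)+o(1)$. By \eqref{elln}, $\mathbb P[\delta<\sigma\le s]\to0$ for every $s\in(\delta,s^*)$. If $s^*<\infty$, then $m<0$ on $(s^*,\infty)$. Thus, in all cases, $\sigma$ converges in law on $[0,\infty]$ to a variable equal to $s^*$ with probability $g/b$, and to $0$ otherwise. This proves the claim if $s^*<\infty$.

If $s^*=\infty$, all the $Z_x$ are subcritical. Their sum is a non-negative supermartingale, and its mean at time $s$ is at most $Ne^{-cs}$. The probability that it returns to its initial level after time $s$ is therefore at most $Ce^{-cs}$. Hence $\mathbb P[\sigma=\infty]\to g/b$. On this event all the $Z_x$ die out, and their mass ends at $w$.
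\end{proof}

\begin{proof}[Proof of Theorem \ref{tjump}]
Call the jumps produced by $d_N\Lrw$ \emph{walk jumps}. They have total rate at most $CNd_N$, and those with target $w$ have rate $Nd_Nb_w(v)$. Between walk jumps, the process follows $\Linc$. By Lemma \ref{lrelax}, after a walk jump the process reaches $\FN$ before the next one with probability $1-o(1)$, and in a time that is negligible on the scale $1/(Nd_N)$.

Lemma \ref{lseed} includes convergence of the support, so it can be iterated. For each $j$, the rescaled times of the first $j$ walk jumps and the states reached after them converge jointly. In the limit, a site $w$ is chosen at rate $b_w(u)$, and $u$ is then replaced by $\Theta_wu$ with probability $g_w(u)^+/b_w(u)$. This is the process $\mathbf u$. Its rates are bounded and it has no fixed jump times, so the finite-dimensional distributions converge.
\end{proof}

\subsection{Proof of Theorem \ref{tode}}

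Write $W=\partial J$. Although $V$ is singular where some $g_w$ vanishes, orbits do not reach this set.

\begin{lem}
Every solution of $\dot u=V(u)$ started in $D_J$ exists for all $t\ge0$.
\end{lem}

\begin{proof}
Let $p=u(0)$, and suppose that the lifetime $t_*$ is finite. The support of $u(t)$ is constant, and
\[
\frac{d}{dt}\sum_{x\in\supp p}p_x\log u_x=\sum_{w\in W}\big\{|g_w(p)|\rho_w(u)-b_w(p)\big\}\ge c\sum_w\rho_w(u)-C .
\]
The sum being differentiated is non-positive. It follows that $u_x\ge c$ on $[0,t_*)$ for $x\in\supp p$, and that each $\rho_w(u)$ is integrable on $[0,t_*)$. Hence $u(t)$ converges to a point $\bar u$ with $\supp\bar u=\supp p$. Since $\bar u\notin D_J$, the set $A=\{w\in W:g_w(\bar u)=0\}$ is not empty.

For $w\in A$ we have $b_w(\bar u)=\sum_x\bar u_xr(w,x)$, which is positive because $g_w(p)<0$. So $\rho_w\to\infty$ for $w\in A$, while the other $\rho_w$ stay bounded. Put $\rho=\sum_{w\in A}\rho_w$ and $\Psi=\sum_{w\in A}b_w(\bar u)\log|g_w(u)|$. Then $\Psi\to-\infty$ as $t\uparrow t_*$. On the other hand, for $w\in A$,
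\[
\frac{d}{dt}g_w(u)=-\sum_xu_xa(x,w)\sum_{w'\in A}a(x,w')\rho_{w'}+O(1),
\qquad
\frac{b_w(\bar u)}{g_w(u)}=-(1+o(1))\rho_w .
\]
Using $u_x\ge cp_x$ and Jensen's inequality, we get
\[
\dot\Psi=\sum_xu_x\Big(\sum_{w\in A}a(x,w)\rho_w\Big)^2+o(\rho^2)\ge c\Big(\sum_{w\in A}g_w(p)\rho_w\Big)^2+o(\rho^2).
\]
This is positive near $t_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tode}]
Choose a compact neighborhood $K\subseteq\Delta$ of $\{\Phi_tu:t\le t_0\}$ on which $g_w\le-c$ for all $w\in W$. Formula \eqref{eV} extends $V$ smoothly to a neighborhood of $K$. Let $\tau$ be the minimum of $t_0/d_N$, the exit time from $K$, and the first time a particle leaves $J\cup W$. Put $n=\sum_{w\in W}\eta_w$. Before $\tau$ we have $\lambda_N\le CN(n+d_N)$, and \eqref{edrift} gives
\begin{equation}\label{emom}
\LN n\le-cNn+CNd_N,\qquad \LN n^2\le-cNn^2+CN(n+d_N).
\end{equation}
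By Dynkin's formula, for every stopping time $\tau'\le\tau$,
\begin{equation}\label{eint}
\mathbb E\int_0^\tau n\,dt\le C,\qquad \mathbb E[n(\tau')^2]+cN\,\mathbb E\int_0^{\tau'}n^2\,dt\le n(0)^2+CN=o(N^2).
\end{equation}
In particular, $\sup_{t\le\tau}n/N\to0$ in probability. Particles leave $J\cup W$ at rate at most $Cd_Nn$, so this happens by time $\tau$ with probability $O(d_N)$. It cannot happen if $J\cup W=S$.

For $x\in J$, introduce the corrected mass
\begin{equation}\label{eY}
Y_x=v_x+\sum_{w\in W}\chi_{x,w}(v)v_w,\qquad\chi_{x,w}(v)=\frac{v_xa(x,w)}{g_w(v)} .
\end{equation}
A jump changes $\chi_{x,w}$ by $O(1/N)$. Hence, by \eqref{edrift} and the bound on $\lambda_N$,
\begin{align*}
\LN v_x&=v_x\sum_{w\in W}a(w,x)\eta_w-d_N\lambda(x)v_x+O(d_Nn/N),\\
\LN(\chi_{x,w}v_w)&=v_xa(x,w)\eta_w+d_Nv_xa(w,x)\rho_w(v)+O\big((n^2+d_N)/N\big).
\end{align*}
The terms linear in $\eta_w$ cancel, so $\LN Y_x=d_NV_x(v)+O((n^2+d_N)/N)$. By \eqref{eint}, the integral of the error up to $\tau$ tends to zero in mean. The martingale part of $Y_x$, stopped at $\tau$, has variance at most $CN^{-2}\,\mathbb E\int_0^\tau\lambda_N\,dt=O(1/N)$. Since $|Y_x-v_x|\le Cn/N$, we conclude that
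\[
\sup_{t\le\tau}\Big|v_{N,x}(t)-u_x-d_N\int_0^tV_x(v_N(s))\,ds\Big|\longrightarrow0
\]
in probability. Gronwall's lemma gives $\sup_{t\le\tau}|v_N(t)-\Phi_{d_Nt}u|\to0$ in probability. Therefore $\tau=t_0/d_N$ with probability tending to one.
\end{proof}

\section{Exponential Estimates for the Invariant Measure}\label{sexp}

From now on we assume \textbf{(SUB)}. In this section $r$ is any irreducible kernel.

\subsection{A Harnack inequality}

\begin{lem}\label{lharnack}
For all sufficiently small $\delta>0$,
\[
\limsup_{N\to\infty}\ \max_{\|\eta-\zeta\|_1\le\delta N}\ \frac1N\log\frac{\mu_N(\eta)}{\mu_N(\zeta)}\le C\delta\log\frac1\delta ,
\]
where $C$ depends only on $r$.
\end{lem}

\begin{proof}
Since $\lambda_N\le CN^2$, the balance equation at $\sigma^{x,y}\eta$ gives
\[
\mu_N(\sigma^{x,y}\eta)\ge cN^{-2}\eta_x(d_N+\eta_y)r(x,y)\,\mu_N(\eta).
\]
A \emph{transfer} moves one particle between two given sites along a path of fewer than $\kappa$ jumps with positive rates. If every site holds at least $j$ particles besides the moving one, a transfer multiplies $\mu_N$ by at least $\{c(j+d_N)/N\}^{2\kappa}$.

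Let $m=\lceil\delta N\rceil$, and choose a site $o$ with $\eta_o\ge N/\kappa$. For small $\delta$ and large $N$, both $\eta_o$ and $\zeta_o$ are at least $(\kappa+1)m$. Obtain $\eta'$ from $\eta$, and $\zeta'$ from $\zeta$, by moving $m$ particles from $o$ to each other site.

We go from $\eta$ to $\eta'$ in rounds $j=0,\dots,m-1$, each of which transfers one particle from $o$ to every other site. In round $j$, every site holds at least $j$ non-moving particles. We go from $\eta'$ to $\zeta'$ by at most $m$ transfers from sites with a surplus to sites with a deficit. During these, every site holds at least $m$ non-moving particles. Finally, we go from $\zeta'$ to $\zeta$ in rounds $j=m-1,\dots,0$ of transfers back to $o$. Altogether,
\[
\frac{\mu_N(\zeta)}{\mu_N(\eta)}\ge\prod_{j=0}^{m-1}\Big\{\frac{c(j+d_N)}N\Big\}^{4\kappa^2}\ge\Big\{\frac{d_N\,c^m(m-1)!}{N^m}\Big\}^{4\kappa^2}.
\]
Stirling's formula and \textbf{(SUB)} finish the proof.
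\end{proof}

For $v\in\Delta$, choose $\eta^N\in\HN$ with $\eta^N/N\to v$, and define
\[
I(v)=\liminf_{N\to\infty}-\frac1N\log\mu_N(\eta^N).
\]
By Lemma \ref{lharnack}, this does not depend on the sequence, and $I:\Delta\to[0,\infty)$ is continuous. Since $|\HN|$ grows polynomially, compactness gives
\begin{equation}\label{eupper}
\limsup_{N\to\infty}\frac1N\log\bmu(K_N)\le-\min_KI
\end{equation}
whenever closed sets $K_N$ decrease to $K$, with the convention $\min\emptyset=\infty$. In particular, limit points of $\bmu$ are carried by $\{I=0\}$.

\subsection{A minimum principle}

Define
\begin{gather*}
\cA f=\sum_{x,y}v_xv_yr(x,y)(\partial_y-\partial_x)f=\sum_yv_yg_y(v)\partial_yf,\\
\cM f=\sum_{x,y}v_xr(x,y)(\partial_y-\partial_x)f,\qquad E(v)=\sum_{x,y}v_xv_yr(x,y).
\end{gather*}
Then $\lambda_N$ is bounded above and below by constant multiples of $N^2E+Nd_N$. For $f\in C^2(\Delta)$, we have $|\cA f|\le CE$ and, by Taylor's formula,
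\begin{equation}\label{etaylor}
N\LN f=N^2\cA f+Nd_N\cM f+O(\lambda_N/N).
\end{equation}

\begin{defn}
A function $\psi\in C^2(\Delta)$ is \emph{descending} on a compact set $K$ if $\cA\psi\le-cE$ on $K$ for some $c>0$, and $\cM\psi<0$ on $K\cap\{E=0\}$.
\end{defn}

\begin{prop}\label{pmin}
Let $\psi$ be descending on $\{\ell_1\le\psi\le\ell_2\}$. If $\ell_1<\psi(v)<\ell_2$, then
\[
I(v)>\min_{\{\psi=\ell_1\}}I\ge0 .
\]
\end{prop}

\begin{proof}
Let $K=\{\ell_1\le\psi\le\ell_2\}$. By compactness, $\cM\psi\le-c+CE$ on $K$. So \eqref{etaylor} gives $N\LN\psi\le-c\lambda_N$ on $K$ for large $N$. The jumps of $N\psi$ are bounded by a constant $C_0$. Hence, for a small fixed $\theta>0$,
\[
\LN e^{\theta N\psi}\le(\theta N\LN\psi+C\theta^2\lambda_N)e^{\theta N\psi}\le-cNd_N\,e^{\theta N\psi}\quad\text{on }K.
\]
Let $f=\exp\{\theta N\min(\max(\psi,\ell_1),\ell_2)\}$ and $K_N=\{|\psi-\ell_1|\le C_0/N\}$. On $K\setminus K_N$, the last display gives $\LN f\le-cNd_Nf$. On $\{\psi>\ell_2\}$ the function $f$ is maximal, so $\LN f\le0$. On $\{\psi<\ell_1\}\setminus K_N$ we have $\LN f=0$, and on $K_N$ we have $\LN f\le CN^2e^{\theta N\ell_1}$. Since $\mu_N[\LN f]=0$, every $\eta$ with $\eta/N\in K\setminus K_N$ satisfies
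\[
\mu_N(\eta)\le CNd_N^{-1}\,e^{-\theta N(\psi(\eta/N)-\ell_1)}\,\bmu(K_N).
\]
By \textbf{(SUB)} and \eqref{eupper}, $I(v)\ge\theta(\psi(v)-\ell_1)+\min_{\{\psi=\ell_1\}}I$.
\end{proof}

\section{The Invariant Measure under Condition \textbf{(IE)}}\label{ssel}

\subsection{Proof of Theorem \ref{tsel}}

Write $W=S\setminus J$, $z=\sum_{w\in W}v_w$ and $n=Nz$. Since $J$ is independent, $E\le Cz$. We use the function
\[
h_\delta(s)=\frac{\delta s}{\delta+s},\qquad s\ge0,
\]
which satisfies $0\le h_\delta\le\delta$, $0\le h_\delta'\le1$, $h_\delta(0)=0$ and $h_\delta'(0)=1$. For $w\in W$ and $\chi\in C^2(\mathbb R)$, the function $f=\chi(g_w)h_\delta(v_w)$ satisfies
\begin{equation}\label{ecorr}
\cA f\ge\chi(g_w)g_w\,h_\delta'(v_w)v_w-C_\chi\delta z\ \text{ on }\Delta,\qquad \cM f=\chi(g_w)b_w\ \text{ on }\Delta_J,
\end{equation}
where $C_\chi$ does not depend on $\delta$.

For each set $R$ that is the support of an equilibrium, choose $p$ as in \textbf{(IE)}. The inequalities there are strict, so we may take $p$ rational and scale it to an integer vector $p^R$. Define the polynomial
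\[
G(v)=\sum_RG_R(v),\qquad G_R(v)=\prod_xv_x^{p^R_x}.
\]
It is positive on $P$ and in the interior of $\Delta$. By antisymmetry, $\cA G_R=-G_R\sum_{w\in W}v_wg_w(p^R)$. Therefore
\begin{equation}\label{eG}
\cA G\ge czG .
\end{equation}
Every $w\in W$ is adjacent to the support of every $p^R$. Hence $G(v)>0$ and $E(v)=0$ together imply $v\in\Delta_J$. Fix $\gamma>0$ with $4\gamma<\min_PG$.

\begin{lem}\label{lG}
For large $N$, $\bmu(G\le\gamma)\le e^{-cN}$.
\end{lem}

\begin{proof}
For $0<\eps<\gamma$, the compact set $K=\{\eps\le G\le4\gamma\}$ is disjoint from $P$. Let $\chi(s)=(s^+)^3$ and
\[
\psi_\eps=-G-B\sum_{w\in W}\chi(g_w)h_\delta(v_w).
\]
At each point of $K\cap\Delta_J$, some $w\in W$ has $b_w\ge g_w>0$. By \eqref{ecorr}, we can choose $B$, independently of $\delta$, so that $\cM\psi_\eps<0$ on $K\cap\Delta_J$. By \eqref{ecorr} and \eqref{eG}, $\cA\psi_\eps\le-(c\eps-CB\delta)z$ on $K$. For small $\delta$, the function $\psi_\eps$ is therefore descending on $K$, and $-G-\eps\le\psi_\eps\le-G$. In particular, it is descending on $\{-4\gamma\le\psi_\eps\le-2\eps\}\subseteq K$.

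As $\eps$ is arbitrary, Proposition \ref{pmin} shows that $I>0$ on $\{0<G<4\gamma\}$. Now let $0<G(v)\le\gamma$. Apply the proposition again, with $\eps<G(v)/2$ and $\ell_1=-3\gamma$, to get
\[
I(v)\ge\min_{\{2\gamma\le G\le3\gamma\}}I>0 .
\]
Since $\{G>0\}$ is dense and $I$ is continuous, this bound extends to $\{G=0\}$. We conclude by \eqref{eupper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsel}]
By \eqref{etaylor} and \eqref{eG}, $\LN G\ge cnG-Cd_N-Cn/N$. Integrating and using Lemma \ref{lG}, we obtain
\[
\mu_N[n]\le\gamma^{-1}\mu_N[nG]+Ne^{-cN}\le Cd_N+C\mu_N[n]/N .
\]
Thus $\mu_N[n]\le Cd_N$, and consequently $\mu_N[\lambda_N]\le CNd_N$.

Let $\nu$ be a limit point of $\bmu$. It is carried by $\Delta_J$. Fix $w\in W$ and $\eps>0$. Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-\eps]$ and to $1$ on $[0,\infty)$. For $f=\chi(g_w)h_\delta(v_w)$, \eqref{ecorr} gives $\cA f\ge-(\eps+C_\chi\delta)z$. Integrating \eqref{etaylor} yields
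\[
\mu_N[\cM f]\le(\eps+C_\chi\delta)\frac{\mu_N[n]}{d_N}+O(1/N).
\]
Let $N\to\infty$ along the subsequence, then $\delta\to0$, and then $\eps\to0$. This gives
\[
\nu(g_w\ge0,\ b_w>0)=0 .
\]
Since $b_w\ge g_w$, it follows that $\nu(P)=1$. If $u\in P$ and $g_w(u)=0$, then $b_w(u)=\sum_xu_xr(w,x)$, which is positive by \textbf{(IE)}. Hence $\nu(D_J)=1$.

Finally, start the process from $\mu_N$. Theorem \ref{tode} applies to every sequence of initial states converging in $D_J$. So, along the subsequence, the law of $v_N(t/d_N)$ converges to $\nu\circ\Phi_t^{-1}$. By stationarity this law is $\bmu$, and therefore $\nu$ is invariant.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cring}]
A vector $u$ is an equilibrium if and only if $a_xu_x\le a_{x+1}u_{x+2}$ for all $x$. An equilibrium that charges a site therefore charges its whole parity class. Multiplying the inequalities over that class shows that it is the class $J$ of even sites. So all equilibria have support $J$. Choose $\theta>1$ with $\prod_{x\in J}(\theta a_x/a_{x+1})=1$. The recursion $p_{x+2}=\theta a_xp_x/a_{x+1}$ then defines a vector as in \textbf{(IE)}.

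Formula \eqref{eV} becomes
\[
V_x=F_{x-2}-F_x,\qquad F_x(u)=c_x\Big(\frac{a_{x+1}}{u_x}-\frac{a_x}{u_{x+2}}\Big)^{-1}.
\]
Since $\prod_{x\in J}a_x/a_{x+1}<1$, the system \eqref{ering} has a unique solution, and it is positive. Thus $u^*\in D_J$, and all $F_x(u^*)$ have a common value $F^*>0$.

Put $s_x=u_x/u_x^*$. The function $F_x$ is homogeneous of degree one and decreasing in $u_{x+2}$. Hence $(F_x(u)-F^*s_x)(s_{x+2}-s_x)\le0$, and along the flow
\[
\frac{d}{dt}\sum_{x\in J}\frac{u_x^2}{2u_x^*}=\sum_{x\in J}F_x(u)(s_{x+2}-s_x)\le-\frac{F^*}2\sum_{x\in J}(s_{x+2}-s_x)^2 .
\]
The right side is negative unless $u=u^*$. So the point mass at $u^*$ is the only invariant probability measure on $D_J$, and Theorem \ref{tsel} applies.
\end{proof}

\begin{lem}\label{lbip}
Suppose that the adjacency graph is complete bipartite with sides $A$ and $B$, and that all minors of $M=(a(x,y))_{x\in A,y\in B}$ are non-zero. Then \textup{\textbf{(IE)}} holds with $J=A$ or $J=B$.
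\end{lem}

\begin{proof}
Let $u\in P$ and, without loss of generality, $R=A\cap\supp u\ne\emptyset$. Suppose that no $p\in\Delta_R$ has $g_y(p)<0$ for all $y\in B$. By Lemma \ref{lalt}(2), some $p'\in\Delta_B$ has $(Mp')_x\ge0$ for all $x\in R$. Since
\[
0\le\sum_{x\in R}u_x(Mp')_x=\sum_{y\in B}p'_yg_y(u)\le0,
\]
all terms vanish. The submatrix of $M$ on $R\times\supp p'$ then has both a left and a right null vector, contrary to the assumption on minors. So the required $p$ exists. By \eqref{eanti}, every equilibrium is then supported in $A$, and the argument applies to each of them.
\end{proof}

\section{Universality of Sink Networks}\label{suniv}

\subsection{Density of the limiting vector fields}

For $\alpha\in\mathbb R^J$ and $\gamma\in(0,\infty)^J$, define
\[
V^{\alpha,\gamma}_i(u)=u_i\Big(\gamma_i\frac{\alpha\cdot u}{\gamma\cdot u}-\alpha_i\Big).
\]
This is linear in $\alpha$, and $V^{\gamma,\gamma}=0$. Consider a site $w$ with rates
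\begin{equation}\label{erates}
r(i,w)=\alpha_i+t\gamma_i,\qquad r(w,i)=\alpha_i+(t+1)\gamma_i,
\end{equation}
where $t$ is large enough to make them positive. Its contribution to \eqref{eV} is exactly $V^{\alpha,\gamma}$. Hence the fields of sink networks with sinks $J$ form a \emph{vector space} $\mathcal V$, spanned by the $V^{\alpha,\gamma}$.

For a smooth function $\phi$ on $\Delta_J$, let
\[
(\nabla^*\phi)_i=u_i\Big(\partial_i\phi-\sum_ju_j\partial_j\phi\Big)
\]
be its Shahshahani gradient. It does not depend on how $\phi$ is extended off $\Delta_J$.

\begin{proof}[Proof of Theorem \ref{tuniv}(1)]
Let $\overline{\mathcal V}$ be the closure of $\mathcal V$ in $C^q$. For $\beta\in\mathbb R^J$, $j\in J$ and small $s$, the geometric series gives
\[
V^{e_j,\mathbf 1-s\beta}=V^{e_j,\mathbf 1}-\sum_{m\ge1}\frac{s^m}m\,u_j\nabla^*\big[(\beta\cdot u)^m\big],
\]
with convergence in $C^q$. The left side is a smooth curve in the closed subspace $\overline{\mathcal V}$, so its Taylor coefficients belong to $\overline{\mathcal V}$. Powers of linear forms span the polynomials, and polynomials are dense in $C^{q+1}(\Delta_J)$. Hence $u_j\nabla^*\phi\in\overline{\mathcal V}$ for every smooth $\phi$.

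Let $X_i=u_if_i$ with $\sum_ju_jf_j=0$. Since $(\nabla^*u_j)_i=u_i(\delta_{ij}-u_j)$, we have $X=\sum_jf_j\nabla^*u_j$. Applying $\nabla^*$ to the identity $\sum_ju_jf_j=0$ now gives
\[
X=-\sum_ju_j\nabla^*f_j\in\overline{\mathcal V}.\qedhere
\]
\end{proof}

\subsection{The decay rate in a sink network}

We write $V\phi$ for the derivative of $\phi$ along $V$, and again $z=\sum_{w\in W}v_w$.

\begin{prop}\label{psink}
In a sink network, the following hold.
\begin{enumerate}
\item $I>0$ on $\Delta\setminus\Delta_J$.
\item $I(\Phi_tu)\le I(u)$ for all $u\in\Delta_J$ and $t\ge0$.
\item If $\phi$ is smooth on $\Delta_J$ and $V\phi<0$ on a level set of $\phi$, then $I>0$ on that level set.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $g_w\le-c(1-z)$ for $w\in W$, so $\cA z\le-cz(1-z)$. Also $E>0$ on $\{0<z<1\}$. Thus $z$ is descending on compact subsets of $\{0<z<1\}$. By Proposition \ref{pmin}, $I>0$ on that set, and $I\ge\min_{\{z=1/2\}}I>0$ on $\{1/2<z<1\}$. By continuity, the last bound also holds at $z=1$.

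(2) Let $\eta^N/N\to u$, and let $K$ be a closed ball around $\Phi_tu$. By stationarity and Theorem \ref{tode}, $\bmu(K)\ge\mu_N(\eta^N)/2$ for large $N$. By \eqref{eupper}, $\min_KI\le I(u)$. Now shrink $K$.

(3) By compactness, $V\phi<0$ on a set $\{\ell_1\le\phi\le\ell_2\}$, where the given level lies in $(\ell_1,\ell_2)$. Extend $\phi$ to a smooth function of $(v_i)_{i\in J}\in\mathbb R^J$. Then $\cA\phi=\sum_wv_w\beta_w$, where $\beta_w=\sum_iv_ia(w,i)\partial_i\phi$. Let $\chi_w$ be a smooth function on $\Delta$ equal to $\eps-\beta_w/g_w$ on $\{z\le1/2\}$, and put
\[
\psi=\phi+\sum_{w\in W}\chi_wv_w+Bz^2 .
\]
On $\Delta_J$ we have $\psi=\phi$ and $\cM\psi=V\phi+\eps\sum_wb_w$. Fix $\eps>0$ so that the latter is negative on $\Delta_J\cap\{\ell_1\le\phi\le\ell_2\}$. On $\{z\le1/2\}$,
\[
\cA\psi=(\eps+2Bz)\sum_wv_wg_w+\sum_wv_w\cA\chi_w\le-c\eps z+(C-2cB)z^2 .
\]
For large $B$ this is at most $-c\eps z$, and $\{\psi\le\ell_2\}\subseteq\{z\le1/2\}$. On the latter set, $E$ vanishes only on $\Delta_J$. Thus $\psi$ is descending on $\{\ell_1\le\psi\le\ell_2\}$, and Proposition \ref{pmin} applies.
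\end{proof}

\subsection{Prescribing the invariant measure}

We cannot control the noise of the approximating network, so competing attractors must be excluded in a way that survives perturbation of the field. We do this by making the flow expand volume outside a collar of $T$. Divergence is taken with respect to Lebesgue measure on $\Delta_J$.

Let $T$ and $X$ be as in Theorem \ref{tuniv}(2). By transversality, there is a smooth function $s$ near $\partial T$ with $s=0$ on $\partial T$ and $Xs=-1$. For a small $s_0>0$, put $T'=T\cup\{0\le s\le s_0\}$.

\begin{lem}\label{lext}
There is a replicator field $\widetilde X$ such that $\widetilde X=X$ on $T$, $\widetilde Xs<0$ on $\{0\le s\le s_0\}$, and $\dv\widetilde X>0$ on the closure of $\Delta_J\setminus T'$.
\end{lem}

\begin{proof}
Multiply $X$ by a smooth positive function equal to $1$ on $T$ and to $e^{-Bs}$ near $\partial T'$. Near $\partial T'$, the resulting field $X'$ has divergence $e^{-Bs}(\dv X+B)$, which is positive for large $B$.

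Next let $h=h_\delta$ with $\delta=k^{-2}$, and define the replicator field $X''_i=h(u_i)-u_i\sum_jh(u_j)$. Its divergence is
\[
\sum_i(1-u_i)h'(u_i)-(k-1)\sum_ih(u_i).
\]
If some $u_i$ vanishes, this is at least $1-k(k-1)\delta>0$.

Let $X^1$ be a smooth field on $\Delta_J$ equal to $X'$ near $T'$ and to $X''$ near the boundary of $\Delta_J$. Let $O$ be one of the finitely many components of $(\operatorname{int}\Delta_J)\setminus T'$. Its boundary contains a component of $\partial T'$. The field $X^1$ leaves $O$ through $\partial T'$ and is tangent to the faces of $\Delta_J$. Hence $\int_O\dv X^1>0$.

Since $\dv X^1>0$ near $\partial O$, there is a smooth positive function $f_O$ on $\overline O$ that equals $\dv X^1$ near $\partial O$ and has the same integral. By Lemma \ref{ldiv}, $f_O-\dv X^1=\dv Z_O$ for a smooth field $Z_O$ with compact support in $O$. Take $\widetilde X=X^1+\sum_OZ_O$. It agrees with $X''$ near the boundary of $\Delta_J$, so it is a replicator field.
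\end{proof}

\begin{proof}[Proof of Theorem \ref{tuniv}(2)]
By part (1), choose a sink network whose field $V$ is within $\eps$ of $\widetilde X$ in $C^q$, and so close that $Vs<0$ on $\{0\le s\le s_0\}$ and $\dv V\ge c$ outside $T'$. Let $\Omega$ be the set of points whose forward orbit never meets $T$. These orbits never meet $T'$ either. Since $\Phi_t\Omega\subseteq\Omega$, Liouville's formula gives
\[
\operatorname{vol}(\Omega)\ge\operatorname{vol}(\Phi_t\Omega)\ge e^{ct}\operatorname{vol}(\Omega).
\]
Thus $\Omega$ is a null set, and a dense subset of $\Delta_J\setminus T$ consists of points whose orbit meets $\partial T$.

Proposition \ref{psink}(3), applied to a defining function of $T$, gives $\min_{\partial T}I>0$. By Proposition \ref{psink}(2) and continuity, $I\ge\min_{\partial T}I$ on $\Delta_J\setminus T$. Together with Proposition \ref{psink}(1), this shows that $\{I=0\}\subseteq T$. Limit points of $\bmu$ are therefore carried by $T$, and they are invariant by Theorem \ref{tsel}.
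\end{proof}

\begin{proof}[Proof of Theorem \ref{tuniv}(3)]
Approximate $\nu$ by a measure carried by finitely many interior points. Since $\dim\Delta_J\ge2$, some smooth simple closed curve $\Gamma$ in the interior passes through these points. There is a probability measure $\nu_\Gamma$ within $\eps/2$ of $\nu$ that has a smooth positive density with respect to arc length on $\Gamma$. Let $X$ be a tangent field on $\Gamma$ whose speed is the reciprocal of this density. Its unique invariant probability measure is $\nu_\Gamma$.

Let $T$ be a thin closed tubular neighborhood of $\Gamma$, with nearest-point projection $\pi$. Extend $X$ by $X(u)=X(\pi u)-(u-\pi u)$. Since $u-\pi u$ is orthogonal to $X(\pi u)$, the distance to $\Gamma$ decays like $e^{-t}$ along orbits. Thus $X$ points into $T$, and $\Gamma$ is a hyperbolic periodic orbit attracting all of $T$.

Hyperbolic attracting periodic orbits persist under $C^1$-small perturbations, and they continue to attract a given compact part of their basin. So every field $V$ close enough to $X$ has a unique invariant probability measure $\nu_V$ on $T$. As $V\to X$, every limit point of $\nu_V$ is invariant for $X$, and hence $\nu_V\to\nu_\Gamma$. Part (2), with a sufficiently small error, gives a network for which $\bmu\to\nu_V$ and $\nu_V$ is within $\eps$ of $\nu$.
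\end{proof}

\section{Hardness of the Condensation Problem}\label{shard}

\subsection{From macroscopic to complete condensation}

\begin{lem}\label{lmicro}
Consider a sink network with a sink $0$ such that $V_0\ge0$ on $\Delta_J$ and $\{I=0\}=\{e_0\}$. If $d_N\log N\to0$, then $\mu_N(\xi_N^0)\to1$.
\end{lem}

\begin{proof}
Let $n=\sum_{w\in W}\eta_w$ and $m=\sum_{i\in J\setminus\{0\}}\eta_i$. For each $\delta>0$, the set $\{v_0\le1-\delta\}$ has exponentially small measure. By \textbf{(SUB)}, it contributes $o(d_N)$ to the mean of any function bounded by a power of $N$. Theorem \ref{tsel} gives $\mu_N[n]\le Cd_N$. Since \eqref{emom} holds on $\{v_0\ge1/2\}$, we also get $\mu_N[n^2]\le Cd_N$. It remains to show that $\mu_N(m\ge1)\to0$.

With the notation of \eqref{eY}, put
\[
Y=N\sum_{i\in J\setminus\{0\}}Y_i=m+\sum_w\chi_w\eta_w,\qquad\chi_w=\sum_{i\in J\setminus\{0\}}\chi_{i,w}.
\]
On $\{v_0\ge1/2\}$ we have $0\le\chi_w\le Cm/N$. Jumps involving site $0$ have total rate $O(N(n+d_N))$ and change $\chi_w$ by $O(m/N^2)$. The other jumps have total rate $O(m(n+d_N)+d_Nn)$ and change $\chi_w$ by $O(1/N)$. With these bounds, the computation following \eqref{eY} gives
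\[
\LN Y\le-Nd_NV_0(v)+C\frac mN(n^2+d_N)+Cd_Nn .
\]
Here $V_0(v)\ge0$, because in a sink network $V$ is a homogeneous function of $(v_i)_{i\in J}$.

Let $f(0)=0$ and $f'(y)=\log\{2N/(1+y)\}$, so that $f''(y)=-1/(1+y)$. Fix a small $\delta$. On $\{v_0\ge1-2\delta\}$ we have $m\le Y\le2m$. Let $F=f(Y)$ on this set, and $F=0$ elsewhere. On $\{v_0\ge1-\delta\}$, the jumps from $J\setminus\{0\}$ to $W$ have total rate at least $cd_Nm$, and each lowers $Y$ by at least $1/2$. Using the second derivative for these jumps and concavity for all others, we obtain there
\begin{align*}
\LN F&\le f'(Y)\LN Y-cd_N\mathbf 1\{m\ge1\}\\
&\le C\delta\log(2/\delta)(n^2+d_N)+Cd_Nn\log N-cd_N\mathbf 1\{m\ge1\},
\end{align*}
with $c,C$ independent of $\delta$. Integrating and dividing by $d_N$ gives
\[
\mu_N(m\ge1)\le C\delta\log(2/\delta)+Cd_N\log N+o(1).
\]
Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

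\subsection{Proof of Theorem \ref{thard}}

\subsubsection*{Construction of the network}
Let $J=\{0,1,\dots,\ell\}$. Write $u=(u_0,y)$ and $|y|=\sum_iy_i=1-u_0$. With $A_H$ the adjacency matrix of $H$, define
\[
Q(y)=(2k-1)\,y\cdot(\mathrm{Id}+A_H)y-2|y|^2 .
\]
By Lemma \ref{lms}, the minimum of $Q$ on $\{y\ge0,\ |y|=1\}$ is at least $1/k$ in case (1), and at most $-1/k$ in case (2). Also $Q(e_i)=2k-3\ge1$ for $i\ge1$.

Using $2y_iy_j=(y_i+y_j)^2-y_i^2-y_j^2$, write $Q=\sum_jc_j(\beta^j\cdot u)^2$ with $O(\ell^2)$ terms. Here the $c_j$ are integers of polynomial size, $\beta^j\in\{0,1\}^J$ and $\beta_0^j=0$. Put $M=4k\sum_j|c_j|$ and
\[
U(y)=-M^2\sum_jc_j\log\Big(1-\frac{(\beta^j\cdot u)^2}{M^2}\Big).
\]
Since $0\le\beta^j\cdot u\le|y|\le1$,
\begin{equation}\label{eUQ}
\max\Big\{|U-Q|,\ \big|\tfrac12y\cdot\nabla U-Q\big|\Big\}\le\frac{2|y|^2}{M^2}\sum_j|c_j|\le\frac{|y|^2}{2k}.
\end{equation}
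We have $V^{\mathbf 1,\gamma}=\nabla^*\log(\gamma\cdot u)$. Hence $-\nabla^*U$ is the sum, over $j$ and both signs, of the fields $V^{\alpha,\gamma}$ with $\alpha=M^2c_j\mathbf 1$ and $\gamma=M\mathbf 1\pm\beta^j$. Formula \eqref{erates} with $t=M^2|c_j|+1$ gives a sink network with $O(\ell^2)$ sites and integer rates of polynomial size, for which $V=-\nabla^*U$ exactly. In particular,
\begin{equation}\label{egrad}
V_0=u_0\;y\cdot\nabla U,\qquad VU=-\sum_{i\in J}u_i(\partial_iU-y\cdot\nabla U)^2 .
\end{equation}
Thus $VU<0$ wherever $V\ne0$.

\begin{proof}[Proof of Theorem \ref{thard}]
\textbf{(Case 1)} By \eqref{eUQ} and \eqref{egrad}, $V_0\ge u_0(1-u_0)^2/k$. Proposition \ref{psink}(3), with $\phi=-u_0$, shows that $I>0$ on $\Delta_J\cap\{0<u_0<1\}$. Every orbit started in $\{0<u_0\le1/2\}$ meets $\{u_0=1/2\}$. By Proposition \ref{psink}(2) and continuity, $I>0$ on $\Delta_J\cap\{u_0=0\}$ as well. With Proposition \ref{psink}(1), this gives $\{I=0\}=\{e_0\}$, and Lemma \ref{lmicro} applies.

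\smallskip\noindent\textbf{(Case 2)} The field $V$ is rational, so its zero set in each open face of $\Delta_J$ is semialgebraic. Such a set is a finite union of connected smooth manifolds \cite[Section 2.9]{BCR}. At a zero of $V$, the differential of $U$ along the open face containing it vanishes, so $U$ is constant on each of these manifolds. Hence there is $\delta>0$ such that $V$ has no zero in $\{-\delta\le U<0\}$.

By compactness, every orbit started in this set reaches $\{U=-\delta\}$, where $I\ge c$ by Proposition \ref{psink}(3). By Proposition \ref{psink}(2), $I\ge c$ on $\{-\delta\le U<0\}$. Choose $y^*\ge0$ with $|y^*|=1$ and $Q(y^*)\le-1/k$. By \eqref{eUQ}, $U(ty^*)<0$ for $0<t\le1$. Letting $t\to0$ gives $I(e_0)\ge c$.

The open edge between $e_0$ and $e_i$ is invariant, and $V_0>0$ on it by \eqref{eUQ}, since $Q(e_i)\ge1$. All its points thus flow to $e_0$. By Proposition \ref{psink}(2) and continuity, $I(e_i)\ge I(e_0)\ge c$. Finally, $I(e_w)>0$ for $w\in W$ by Proposition \ref{psink}(1). So $I$ is positive at every vertex of $\Delta$, and $\mu_N(\EN)\le e^{-cN}$ for large $N$.

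\smallskip
Single-site condensation therefore occurs exactly when $H$ has no independent set of size $k$. The latter property is coNP-complete \cite{Karp}.
\end{proof}

\section{Appendix}

We state the classical results used above.

\subsection{Two theorems of the alternative}

Inequalities between vectors are understood coordinatewise.

\begin{lem}[see \cite{Tu}]\label{lalt}
\leavevmode
\begin{enumerate}
\item (Tucker) For every real skew-symmetric matrix $K$, there is $p\ge0$ with $Kp\ge0$ and $p+Kp>0$.
\item (Ville) For every real matrix $M$, either there is a probability vector $p$ with $M^{\mathsf T}p<0$, or there is a probability vector $p'$ with $Mp'\ge0$.
\end{enumerate}
\end{lem}

\subsection{The divergence equation}

\begin{lem}[{see \cite[Chapter I]{BT}}]\label{ldiv}
Let $O$ be a connected open subset of a Euclidean space. Every $f\in C_c^\infty(O)$ with $\int_Of=0$ is the divergence of a smooth vector field with compact support in $O$.
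\end{lem}

\subsection{The Motzkin--Straus theorem}

\begin{lem}[\cite{MS}]\label{lms}
Let $H$ be a finite graph with adjacency matrix $A_H$ and independence number $\alpha(H)$. The minimum of $y\cdot(\mathrm{Id}+A_H)y$ over probability vectors $y$ equals $1/\alpha(H)$.
\end{lem}

\end{document}
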